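\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=1.1in, right=1.1in, top=1in, bottom=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\PC{\mathcal{P}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Nm}{\mathrm{Nm}}
\numberwithin{equation}{section}

\begin{document}

\title[The non-unit conjecture]{Misiurewicz polynomials, gaps for multipliers, and\\ the non-unit conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $d \geq 2$ be an integer and let $f(z) := z^d + c$. For $j \geq 0$, let $a_j := f^j(0) \in \ZZ[c]$ be the $j$th point of the critical orbit. A complex number $c$ is a \emph{Misiurewicz parameter of type $(m,n)$} if $a_m$ is periodic of exact period $n$ and $a_{m-1}$ is not periodic. In that case $m \geq 2$, and $a_{m+n-1} = \zeta a_{m-1}$ for a $d$th root of unity $\zeta \neq 1$. The parameters with given $m$, $n$, and $\zeta$ are the roots of the \emph{Misiurewicz polynomial}
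\[
    G^\zeta_{m,n} := \prod_{j \mid n} (a_{m+j-1} - \zeta a_{m-1})^{\mu(n/j)} \cdot
    \begin{cases}
        \prod_{j \mid n} a_j^{-\mu(n/j)} & \text{if } n \mid m-1,\\
        1 & \text{otherwise,}
    \end{cases}
\]
which is a monic polynomial in $\ZZ[\zeta][c]$ with simple roots; see \cite{BG1, HT}. Benedetto and Goksel \cite{BG1} asked when one Misiurewicz polynomial takes a unit value at a root of another. Their conjectural answer for equal preperiods is known as the \emph{non-unit conjecture}.

\begin{conj}[Benedetto--Goksel]
\label{conj}
Let $c$ be a root of $G^\zeta_{m,n}$ and let $1 \leq \ell \leq n$. Then $G^\zeta_{m,\ell}(c)$ is an algebraic unit if and only if $\ell \nmid n$.
\end{conj}

The difficulty is to show that $G^\zeta_{m,\ell}(c)$ is not a unit when $\ell$ is a proper divisor of $n$. Previous results \cite{BG2, BG3} treat particular cases and assume that $G^\zeta_{m,n}$ is irreducible. We prove the conjecture with no such assumption when $m$ is large compared to $n$. With the assumption, we prove it in all but finitely many cases, for all degrees at once. The proof is given in Section \ref{sec results}.

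\begin{thm}
\label{thm intro main}
There is an effectively computable absolute constant $N_0$ with the following property. Suppose that $\max(d,m,n) \geq N_0$ and that at least one of the following holds:
\begin{enumerate}
    \item $d$ is a prime power and $m \geq 4n$,
    \item $m \geq d^{4n}$, or
    \item $G^\zeta_{m,n}$ is irreducible over $\QQ(\zeta)$.
\end{enumerate}
Then Conjecture \ref{conj} holds for every root of $G^\zeta_{m,n}$.
\end{thm}

\begin{remark}
Theorem \ref{thm intro main} falls short of the full conjecture in two ways. Outside the ranges (1) and (2) we still assume irreducibility, and we have not computed $N_0$ or decided the finitely many cases below it. Throughout, all implied constants and all constants $C_0, C_1, \ldots$ are absolute and effective. In particular, they do not depend on $d$.
\end{remark}

\subsection{Resultants of Misiurewicz polynomials}
Postcritically finite parameters are dynamical analogs of singular moduli. Habegger \cite{habegger} proved that only finitely many singular moduli are units, Bilu, Habegger, and K\"uhne \cite{BHK} proved that there are none, and Li \cite{li} proved that no difference of singular moduli is a unit. Since $G^\zeta_{m,\ell}(c)$ is a product of differences of Misiurewicz parameters, Conjecture \ref{conj} is a counterpart of Li's theorem.

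Benedetto and Goksel \cite{BG1} showed that $G^\zeta_{m,\ell}(c)$ is a unit when $\ell \nmid n$. For $d = 2$, and assuming irreducibility, they used a $2$-adic method to prove the converse for $\ell \leq 2$ in \cite{BG2}, and they obtained further cases in \cite{BG3}. The irreducibility question goes back to Milnor \cite{milnor arithmetic}; see \cite{BEK, goksel} for cases of small period. If one multiplies over all the roots of $G^\zeta_{m,n}$, then no hypothesis is needed.

\begin{thm}
\label{thm intro resultant}
If $\max(d,m,n) \geq N_0$ and $1 \leq \ell \leq n$, then $\Res(G^\zeta_{m,n}, G^\zeta_{m,\ell})$ is a unit in $\ZZ[\zeta]$ if and only if $\ell \nmid n$.
\end{thm}

\subsection{Cyclotomic values of multipliers}
If $c$ has type $(m,\ell)$, then its \emph{multiplier} is $\lambda(c) := (f^\ell)'(a_m)$. Let $\Phi_k$ denote the $k$th cyclotomic polynomial. The resultant in Theorem \ref{thm intro resultant} is governed by the numbers $\Phi_{n/\ell}(\lambda(c))$, a connection made in \cite{BG2}.

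\begin{example}
Let $d = m = 2$, so that $\zeta = -1$. The only root of $G^{-1}_{2,1} = c + 2$ has multiplier $4$, and
\[
    G^{-1}_{2,2} = c^2 + 1, \qquad G^{-1}_{2,3} = c^6 + 2c^5 + 2c^4 + 2c^3 + c^2 + 1
\]
take the values $5 = \Phi_2(4)$ and $21 = \Phi_3(4)$ at $c = -2$. In general $G^{-1}_{2,n}(-2) = \pm\Phi_n(4)$ for $n \geq 2$. Conjecture \ref{conj} predicts that every irreducible factor of $G^{-1}_{2,n}$ contributes a prime to this value.
\end{example}

\begin{thm}
\label{thm intro multiplier}
Let $d$ be a prime power, let $c$ be a Misiurewicz parameter of type $(m,\ell)$, and let $k \geq 1$. If $\max(d,m,\ell,k) \geq N_0$, then $\Phi_k(\lambda(c))$ is not an algebraic unit.
\end{thm}

\subsection{A gap for multipliers}
The multiplier $\lambda(c)$ is divisible by $d^\ell$, so its conjugates are large on average. For $\Phi_k(\lambda(c))$ to be a unit, some of them would have to be close to roots of unity. The following estimate, proved in Section \ref{sec gap}, limits how close they can be.

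\begin{thm}
\label{thm gap}
If $c$ is a Misiurewicz parameter of type $(m,\ell)$, then
\[
    |\lambda(c)| - 1 \geq \big(d(1 + m/\ell)\big)^{-C_0}.
\]
\end{thm}

When $m < 4n$, Theorem \ref{thm gap} lets us estimate norms directly. When $m \geq 4n$, we regard a counterexample to Conjecture \ref{conj} as a point of a dynatomic curve which is integral relative to certain parabolic points. Benedetto and Ih \cite{BI} proved a finiteness theorem for postcritically finite parameters integral relative to a base point; see also \cite{PR}. Their theorem requires the base point to avoid the boundary of the Mandelbrot set, which is where parabolic parameters lie. We instead use Theorem \ref{thm gap} to construct an auxiliary function of small degree which vanishes at every counterexample, in the manner of Fekete \cite{fekete}.

\section{Preliminary results}

This section collects the arithmetic facts that we need and proves Theorem \ref{thm gap}.

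\subsection{Misiurewicz parameters}
Let $c$ be a Misiurewicz parameter of type $(m,\ell)$, and let
\[
    y(c) := a_{m+\ell-1} = \zeta a_{m-1},
\]
a point of exact period $\ell$. The number $c$ is an algebraic integer, and its conjugates are Misiurewicz parameters of the same type.

If $|z| \geq |c|$ and $|z|^{d-1} > 2$, then $|f(z)| \geq (|z|^{d-1} - 1)|z|$ and the orbit of $z$ is unbounded. Taking $z = c$ shows that $|c|^{d-1} \leq 2$. Hence
\begin{equation}
\label{eqn escape}
    |z|^{d-1} \leq 2 \quad \text{for every $z$ with bounded orbit.}
\end{equation}
The cycle of $a_m$ is repelling \cite[Cor. 14.5]{milnor}, so
\begin{equation}
\label{eqn multiplier}
    \lambda(c) = d^\ell (a_m \cdots a_{m+\ell-1})^{d-1}, \qquad 1 < |\lambda(c)| \leq (2d)^\ell.
\end{equation}

\begin{defn}
If $s \geq 0$ has base $d$ expansion $s = \sum_j \alpha_j d^j$, then let
\[
    b_s(z) := \prod_{j \geq 0} f^j(z)^{\alpha_j} \in \ZZ[c,z].
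\]
\end{defn}

Note that $b_s(z)$ is monic of degree $s$ in $z$, and that $b_s(c)$ is monic of degree $s$ in $c$. If $c$ is a Misiurewicz parameter and $z$ has bounded orbit, then by \eqref{eqn escape} each digit contributes a factor of absolute value at most $2$. Thus
\begin{equation}
\label{eqn basis}
    |b_s(z)| \leq \max(1, 2s).
\end{equation}

The next lemma is known (see \cite{BG1, goksel}), and we include its short proof.

\begin{lemma}
\label{lem valuations}
Let $c$ have type $(m,\ell)$, let $v$ be a non-archimedean valuation of $\QQ(c)$, and let $j \geq 1$. Then $v(a_j) = v(a_\ell)$ if $\ell \mid j$, and $v(a_j) = 0$ otherwise. In particular, $\prod_{j \mid n} a_j^{\mu(n/j)}$ is a unit for every $n \neq \ell$.
\end{lemma}

\begin{proof}
We may assume that $v(a_i) > 0$ for some $i \geq 1$, and we take $i$ minimal. Since $f^j(z)$ is a polynomial in $z^d$, we have $a_{i+j} \equiv a_j \bmod a_i^d$. By induction, $v(a_j) = v(a_i)$ if $i \mid j$, and $v(a_j) = 0$ otherwise. It remains to show that $i = \ell$.

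The point $0$ has exact period $i$ in the residue field, so $a_{m+\ell} = a_m$ gives $i \mid \ell$. Choose a multiple $j \geq m$ of $i$ and let $x := a_j$ and $x' := a_{j+i}$. Both have positive valuation, so if $x \neq x'$, then
\[
    v(f^i(x) - f^i(x')) \geq v(x^d - x'^d) > v(x - x').
\]
Repeating this $\ell$ times returns us to $x$ and $x'$, a contradiction. Hence $x = x'$ and $\ell \mid i$.
\end{proof}

We need two lower bounds for the degree of $c$. The first comes from the ramification found in \cite{BG1, BEK, goksel}. The second is an instance of the method of Baker \cite{baker} and Benedetto \cite{benedetto}.

\begin{lemma}
\label{lem degree}
Let $c$ have type $(m,\ell)$.
\begin{enumerate}
    \item If $d$ is a prime power, then $[\QQ(c):\QQ] \geq d^{m-1} - 1$.
    \item For every $d$, we have $[\QQ(c):\QQ] \gg m/\log m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d$ be a power of $p$ and let $v$ be a valuation with $v(p) = 1$. Put $\epsilon_j := a_{j+\ell} - a_j$. Then
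\[
    \epsilon_{j+1} = (a_j + \epsilon_j)^d - a_j^d \equiv \epsilon_j^d \bmod p\epsilon_j.
\]
Since $\epsilon_m = 0$, every $\epsilon_j$ has positive valuation. In particular $e := v(\epsilon_0) = v(a_\ell)$ is positive. Starting from $\epsilon_1 = a_\ell^d$, induction gives $v(\epsilon_j) \geq \min(d^je, 1 + de)$ for $j \geq 1$. On the other hand $\epsilon_{m-1} = (\zeta - 1)a_{m-1}$ has valuation at most $1 + e$, by Lemma \ref{lem valuations}. Therefore $d^{m-1}e \leq 1 + e$, and the ramification index of $v$ is at least $1/e \geq d^{m-1} - 1$.

(2) The points $a_1, \ldots, a_m$ are distinct and lie in the disk $|z| \leq 2$, which is covered by $144$ squares of side $1/3$. Hence some $r := \lceil m/144 \rceil$ of them, say $x_1, \ldots, x_r$, are within $1/2$ of one another. Their Vandermonde determinant $V$ is a nonzero algebraic integer in $\QQ(c)$ with $|V| \leq 2^{-r(r-1)/2}$. We also have $V = \pm\det(b_{s-1}(x_i))_{1 \leq s,i \leq r}$. By \eqref{eqn basis} and Hadamard's inequality, each conjugate of $V$ has absolute value at most $(2r^{3/2})^r$. The norm of $V$ is a nonzero integer, so
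\[
    \tfrac12 (r-1)\log 2 \leq [\QQ(c):\QQ]\log(2r^{3/2}).\qedhere
\]
\end{proof}

\subsection{Dynatomic polynomials at periodic points}
Let
\[
    \Phi_{f,n}(z) := \prod_{j \mid n}(f^j(z) - z)^{\mu(n/j)} \in \ZZ[c,z]
\]
be the $n$th dynatomic polynomial. It is monic in $z$, and $f^n(z) - z = \prod_{j \mid n}\Phi_{f,j}(z)$. We write $x \sim x'$ when $x$ is a unit times $x'$.

Since $f(\zeta a_{m-1}) = a_m$, the first product in the definition of $G^\zeta_{m,n}$ is $\Phi_{f,n}(\zeta a_{m-1})$. Lemma \ref{lem valuations} therefore shows that if $c$ is a root of $G^\zeta_{m,i}$ and $j \neq i$, then
\begin{equation}
\label{eqn G Phi}
    G^\zeta_{m,j}(c) \sim \Phi_{f,j}(y(c)).
\end{equation}

The following lemma evaluates the right side. For fixed points it is the identity of Doyle, Fili, and Hyde \cite[Prop. 3.4]{DFH}, and the corresponding statement for resultants is due to Morton and Vivaldi \cite[Thm. 2.2]{MV}. The units which appear are the dynamical units of Narkiewicz \cite{nark} and Morton and Silverman \cite{MS}.

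\begin{lemma}
\label{lem necklace}
Let $R$ be an integral domain of characteristic zero and let $c, y \in R$. Suppose that $y$ has exact period $\ell$, that $\lambda := (f^\ell)'(y)$ is not a root of unity, and that $n \nmid \ell$. Then
\[
    \Phi_{f,n}(y) \sim
    \begin{cases}
        \Phi_{n/\ell}(\lambda) & \text{if } \ell \mid n,\\
        1 & \text{if } \ell \nmid n.
    \end{cases}
\]
\end{lemma}

\begin{proof}
Let $\delta_j := f^j(y) - y$. This depends only on $j$ modulo $\ell$, it is nonzero for $\ell \nmid j$, and $\delta_j$ divides $\delta_{ij}$ for all $i \geq 1$. Hence $\delta_j \sim \delta_{\gcd(j,\ell)}$. For $g \mid \ell$, let $S(g)$ be the sum of $\mu(n/j)$ over the divisors $j$ of $n$ with $\gcd(j,\ell) = g$. No divisor of $\ell$ equals $n$, so
\[
    \sum_{g \mid g' \mid \ell} S(g') = \sum_{g \mid j \mid n}\mu(n/j) = 0
\]
for every $g \mid \ell$. By downward induction all the $S(g)$ vanish. Therefore
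\[
    \prod_{j \mid n,\ \ell \nmid j}\delta_j^{\mu(n/j)} \in R^\times.
\]
If $\ell \nmid n$, then this product is $\Phi_{f,n}(y)$.

Now let $n = k\ell$ with $k \geq 2$. By telescoping, $f^{i\ell}(z) - z = (f^\ell(z) - z)q_i(z)$, where $q_i \in R[z]$ and $q_i(y) = 1 + \lambda + \cdots + \lambda^{i-1} \neq 0$. Since $\sum_{i \mid k}\mu(k/i) = 0$, the factors of $\Phi_{f,n}$ with $\ell \mid j$ have product $\prod_{i \mid k} q_i(z)^{\mu(k/i)}$. Its value at $y$ is $\Phi_k(\lambda)$.
\end{proof}

\subsection{Dynatomic rings}
For $i \geq 1$ let
\[
    A_i := \ZZ[c,z]/(\Phi_{f,i}).
\]
This is a free $\ZZ[c]$-module of rank at most $d^i$, and we write $\Nm: A_i \to \ZZ[c]$ for the norm. The polynomial $\Phi_{f,i}$ is irreducible in $\CC[c,z]$, by Bousch \cite{bousch} for $d = 2$ and by Lau and Schleicher \cite{LS} and Morton \cite{morton} in general. Thus $A_i$ is an integral domain.

Let $z_j := f^j(z) \in A_i$, so that $z_i = z_0$ and
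\begin{equation}
\label{eqn relation}
    z_j^d = z_{j+1} - c.
\end{equation}
Applying \eqref{eqn relation} first to the largest point of a complex cycle, and then to the others, shows that all periodic points have absolute value $(1 + o(1))|c|^{1/d}$ as $c \to \infty$. In particular all multipliers tend to infinity. It follows that $f^i(z) - z$ is separable over $\QQ(c)$, and hence that $z$ has exact period $i$ in $A_i$.

\begin{defn}
Assign weight $d$ to $c$ and weight $1$ to each $z_j$. An element of $A_i$ has \emph{weight at most $w$} if it is an integer combination of monomials in $c, z_0, \ldots, z_{i-1}$ of weight at most $w$.
\end{defn}

\begin{lemma}
\label{lem weight}
Suppose $U \in A_i$ has weight at most $w$. Then $U$ is an integer combination of the elements $b_s(z)b_t(c)$ with $0 \leq s < d^i$ and $0 \leq t \leq w/d$. If $U \neq 0$, then $\Nm(U)$ is a nonzero polynomial of degree at most $wd^{i-1}$.
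\end{lemma}

\begin{proof}
Replacing $z_j^d$ by $z_{j+1} - c$ lowers the total degree in the $z_j$ and does not raise the weight. So $U$ is an integer combination of the $b_s(z)c^t$ with $s < d^i$ and $t \leq w/d$. We may replace $c^t$ by $b_t(c)$, since the latter is monic of degree $t$. The norm is the product of the values of $U$ at the roots of $\Phi_{f,i}$, and each value grows no faster than $|c|^{w/d}$.
\end{proof}

\begin{lemma}
\label{lem nonconstant}
For all $k, \ell \geq 1$, the element $\Phi_k((f^\ell)'(z)) \in A_\ell$ has nonconstant norm. If $\ell$ is a proper divisor of $n$, then $\Phi_{f,\ell} \in A_n$ has nonconstant norm.
\end{lemma}

\begin{proof}
The first norm tends to infinity with $c$. Up to sign, the second is $\Res_z(\Phi_{f,n}, \Phi_{f,\ell})$, which is also the norm of $\Phi_{f,n} \in A_\ell$. By Lemma \ref{lem necklace} with $R = A_\ell$, this agrees up to sign with the first norm for $k = n/\ell$.
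\end{proof}

\subsection{Multipliers are not close to the unit circle}
\label{sec gap}
We now turn to complex analysis. Let $\DD$ be the unit disk and let $\HH$ be the upper half-plane. All hyperbolic metrics have curvature $-1$.

\begin{proof}[Proof of Theorem \ref{thm gap}]
Write $\lambda := \lambda(c)$ and $F := f^\ell$. The postcritical set $\PC := \{a_j : j \geq 1\}$ has $m + \ell - 1 \geq 2$ elements. Thus $\CC \setminus \PC$ is a hyperbolic surface of area $2\pi(m + \ell - 2)$. Let $\varpi: \HH \to \CC \setminus \PC$ be its universal cover, and put
\[
    B := 2\pi(1 + m/\ell).
\]

\emph{Step 1: two short loops.} Each of the $\ell$ points of the cycle is a cusp. Let $\gamma$ be a primitive parabolic deck transformation belonging to one of these cusps. To $\gamma$ we attach the horoball $\{\mathrm{Im}\,\tau > 1/B\}$, in a coordinate $\tau$ for which $\gamma^{\pm 1}$ is $\tau \mapsto \tau + 1$. Its quotient by $\gamma$ has area $B$. If horoballs with distinct base points were disjoint, then $\CC \setminus \PC$ would have area at least $\ell B = 2\pi(m + \ell)$, which is false.

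Hence there are two such transformations $\gamma, \gamma'$ with distinct fixed points whose horoballs share a point $\tau_0$. Both $\gamma$ and $\gamma'^d$ move $\tau_0$ a distance at most $2\,\mathrm{arsinh}(dB/2) \leq 2\log(1 + dB)$. Let $\sigma$ be the union of the geodesic segments from $\tau_0$ to $\gamma\tau_0$ and from $\tau_0$ to $\gamma'^d\tau_0$. Then
\begin{equation}
\label{eqn length}
    \mathrm{length}(\sigma) \leq 4\log(1 + dB).
\end{equation}

\emph{Step 2: lifting to the linearizing plane.} We may assume $\gamma\tau = \tau + 1$, and we identify $\gamma$-invariant functions on $\HH$ with functions on $\DD \setminus \{0\}$ by means of $e^{2\pi i\tau}$. Then $\varpi$ extends holomorphically to $\DD$ with $\varpi'(0) \neq 0$, and $y := \varpi(0)$ is a point of the cycle. Let $\psi$ be the Poincar\'e function at $y$, that is, the entire function with
\[
    \psi(0) = y, \qquad \psi'(0) = 1, \qquad \psi(\lambda w) = F(\psi(w));
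\]
see \cite[\S 8]{milnor}. We claim that there is a holomorphic function $h$ on $\DD$ with $h(0) = 0$ and $\psi \circ h = \varpi$ which, as a function on $\HH$, is invariant under $\gamma'^d$.

The critical values of $F^j$ lie in $\PC$, and $F^j$ fixes $y$ and is injective near it. So there is a unique holomorphic $h_j$ on $\DD$ with $F^j \circ h_j = \varpi$ and $h_j(0) = y$, and we have $F \circ h_{j+1} = h_j$. No orbit passes through $0$ twice, so every local degree of $F^j$ on $\CC$ is $1$ or $d$. Therefore $h_j$ is invariant under $\gamma'^d$.

Since $|f(z)| > |z|$ for $|z| > 2$, we have $|h_j| \leq \max(2, |\varpi|)$. Since $y$ is repelling, $h_j \to y$ near $0$. By Vitali's theorem $h_j \to y$ locally uniformly on $\DD$. Let $\kappa$ be the local inverse of $\psi$ at $y$. On any compact subset of $\DD$ the function $\lambda^j\kappa \circ h_j$ is defined and independent of $j$ for large $j$. This defines $h$ and proves the claim.

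\emph{Step 3: the loops enclose a second puncture.} The set $E := \psi^{-1}(\PC)$ is closed and discrete, contains $0$, and satisfies $\lambda E \subseteq E$. On $\HH$, the function $h$ omits $E$. The set $\Sigma := h(\sigma)$ is a union of two loops based at $h(\tau_0)$. Let $\widehat\Sigma$ be the union of $\Sigma$ and the bounded components of its complement. The only zero of $h$ in $\DD$ is a simple zero at $0$. Hence the first loop winds once around $0$, and $0 \in \widehat\Sigma$.

Suppose that $\widehat\Sigma \cap E = \{0\}$. As $\widehat\Sigma$ is compact and connected with connected complement, it has a simply connected neighborhood $W$ with $W \cap E = \{0\}$. The two loops commute in the cyclic group $\pi_1(W \setminus \{0\})$. Applying $\psi$, we find that $\gamma$ and $\gamma'^d$ commute. This is impossible for parabolic transformations with distinct fixed points. Thus $\widehat\Sigma$ contains a nonzero point of $E$.

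\emph{Step 4: a lower bound for the length.} Let $\beta := \lambda^k$ for some $k \geq 1$, and suppose that $\delta := |\beta - 1| < 1$. Since $|\beta| > 1$ and $\beta E \subseteq E$, there is a nonzero $w \in \widehat\Sigma \cap E$ with $\beta w \notin \widehat\Sigma$. Put
\[
    g := h/w - 1.
\]
The segment from $w$ to $\beta w$ meets $\Sigma$, so $|g| \leq \delta$ somewhere on $\sigma$. The point $0$ lies in the convex hull of $\Sigma$, so $|g| \geq 1$ somewhere on $\sigma$. On $\HH$, the function $g$ omits $0$ and all the numbers $\beta^j - 1$ with $j \geq 1$.

Suppose that $t := |g(\tau)|$ lies in $[\delta, 1]$. Let $j \geq 1$ be minimal with $|\beta^j - 1| \geq t$. Then
\[
    t \leq |\beta^j - 1| \leq |\beta^{j-1} - 1| + |\beta|^{j-1}\delta \leq 3t.
\]
The function $g/(\beta^j - 1)$ maps $\HH$ to $\CC \setminus \{0,1\}$ and sends $\tau$ into the closed unit disk. There the hyperbolic density of $\CC \setminus \{0,1\}$ is bounded below by a positive constant. The Schwarz--Pick lemma gives
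\[
    |g'(\tau)/g(\tau)| \ll 1/\mathrm{Im}\,\tau.
\]
Integrating along $\sigma$ and using \eqref{eqn length}, we obtain
\begin{equation}
\label{eqn delta}
    \log(1/\delta) \ll \log(1 + dB).
\end{equation}

\emph{Step 5: choosing $k$.} Let $\epsilon := |\lambda| - 1$. We may assume that $\epsilon < 1/100$. By Dirichlet's approximation theorem, there is an integer $1 \leq k \leq \epsilon^{-1/2}$ with $|\arg \lambda^k| \leq 2\pi\epsilon^{1/2}$. We also have $|\lambda^k| - 1 \leq 2\epsilon^{1/2}$. Thus $\delta \leq 9\epsilon^{1/2} < 1$, and the theorem follows from \eqref{eqn delta}.
\end{proof}

\section{Results}
\label{sec results}

We treat small and large preperiods separately and then combine the two estimates.

\subsection{Small preperiods}
Let $\varphi$ denote Euler's function and let $\sigma_0(k)$ denote the number of divisors of $k$.

\begin{prop}
\label{prop small}
If $c$ has type $(m,\ell)$ and $k \geq 1$, then
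\[
    \frac{\log\big|N_{\QQ(c)/\QQ}\,\Phi_k(\lambda(c))\big|}{[\QQ(c):\QQ]} \geq \varphi(k)\,\ell\log d - C_1\sigma_0(k)\log(2 + m/\ell).
\]
\end{prop}

\begin{proof}
The left side is the average of $\log|\Phi_k(\lambda)|$ as $\lambda$ runs over the images of $\lambda(c)$ under the embeddings of $\QQ(c)$ in $\CC$. Each $\lambda$ is the multiplier of a parameter of type $(m,\ell)$. From
\[
    \Phi_k(\lambda) = \lambda^{\varphi(k)}\prod_{e \mid k}(1 - \lambda^{-e})^{\mu(k/e)}
\]
we get
\begin{equation}
\label{eqn cyclotomic bound}
    \log|\Phi_k(\lambda)| \geq \varphi(k)\log|\lambda| - \sigma_0(k)\log\frac{|\lambda|}{|\lambda| - 1}.
\end{equation}
By \eqref{eqn multiplier}, the number $\lambda(c)/d^\ell$ is a nonzero algebraic integer. So the average of $\log|\lambda|$ is at least $\ell\log d$.

It follows that $\ell\log(2d) - \log|\lambda|$, which is nonnegative by \eqref{eqn multiplier}, has average at most $\ell\log 2$. This quantity is at least $\ell\log d$ whenever $|\lambda| < 2$. Hence the proportion of embeddings with $|\lambda| < 2$ is at most $\log 2/\log d$. By Theorem \ref{thm gap}, the average of the last logarithm in \eqref{eqn cyclotomic bound} is at most
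\[
    \log 2 + \frac{\log 2}{\log d}\,C_0\log\big(d(1 + m/\ell)\big) \ll \log(2 + m/\ell).\qedhere
\]
\end{proof}

\subsection{Large preperiods}
The next proposition bounds the number of parameters at which a divisor of $(f^n)'(z) - 1$ takes a unit value. For fixed $d$ and $n$ the bound grows like $\log^2 m$, which is far smaller than the degrees in Lemma \ref{lem degree}.

\begin{prop}
\label{prop large}
Let $m, n \geq 2$ and $i \mid n$. Suppose that $P, Q \in A_i$ have weight at most $d^n$ and that
\begin{enumerate}
    \item $PQ = (f^n)'(z) - 1$ in $A_i$,
    \item $\Nm(P)$ is not constant, and
    \item $|Q(c, y(c))| \leq 4^{d^n}$ for every $c$ of type $(m,i)$.
\end{enumerate}
Then the number of $c$ of type $(m,i)$ for which $P(c, y(c))$ is a unit is at most
\[
    \mathcal{E}(d,m,n) := C_2\,n\,d^{3n}\log^2(md^n).
\]
\end{prop}

\begin{proof}
Let $K \geq 1$ be a large absolute constant, to be chosen below, and put
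\[
    M := d^n, \qquad L := \log(mM), \qquad T := \lceil KML \rceil, \qquad D := T^2.
\]
In $A_i$ we have
\[
    \Lambda := (f^n)'(z) = M\Theta, \qquad \Theta := (z_0 \cdots z_{n-1})^{d-1},
\]
and $\Theta$ has weight at most $nd$. If $c$ has type $(m,i)$, then $\Lambda(c,y(c)) = \lambda(c)^{n/i}$. Hence (1), (3), and Theorem \ref{thm gap} give
\begin{equation}
\label{eqn P lower}
    |P(c,y(c))| \geq (|\lambda(c)| - 1)4^{-M} \geq \exp(-C_3ML).
\end{equation}

Let $e_1, \ldots, e_N$ list the products $b_s(z)b_t(c)$ with $s < d^i$ and $t \leq 3nD$. By \eqref{eqn basis},
\begin{equation}
\label{eqn e bound}
    N \leq 4nMD, \qquad |e_j(c,y(c))| \leq 12nMD.
\end{equation}

Let $r(X) \in \ZZ[X]$ be the Taylor polynomial of $X^{-D}$ at $X = 1$ of degree $T - 1$. Then $X^Dr(X) \equiv 1 \bmod (X - 1)^T$ in $\ZZ[X]$. For $1 \leq t \leq T$, define
\[
    u_t := \Theta^D r(\Lambda)P^{-t} \in A_i[1/P].
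\]
Using (1), we have
\[
    M^Du_t = P^{-t} + \frac{\Lambda^Dr(\Lambda) - 1}{(\Lambda - 1)^t}\,Q^t.
\]
The last term lies in $A_i$ and has weight at most $(D + T)nd + TM \leq 3ndD$. By Lemma \ref{lem weight} there are rational numbers $\theta_{tj}$ with
\[
    u_t = M^{-D}P^{-t} + \sum_{j=1}^N \theta_{tj}e_j.
\]

Let $\delta := d^{-T/(8M)}$. Then $\delta^N \geq M^{-DT/2}$ by \eqref{eqn e bound}. By Minkowski's theorem on linear forms, there are integers $x_1, \ldots, x_T, y_1, \ldots, y_N$, not all zero, such that
\[
    |x_t| \leq M^{D/2} \quad\text{and}\quad |\eta_j| \leq \delta, \qquad\text{where } \eta_j := y_j + \sum_t x_t\theta_{tj}.
\]
Since $\delta < 1$, the $x_t$ are not all zero. Our auxiliary function is
\begin{equation}
\label{eqn auxiliary}
    u := \sum_t x_tu_t + \sum_j y_je_j = M^{-D}\sum_t x_tP^{-t} + \sum_j \eta_je_j.
\end{equation}

We first check that $u \neq 0$. Otherwise, let $t$ be maximal with $x_t \neq 0$. Multiplying the second expression in \eqref{eqn auxiliary} by $P^{t-1}$ shows that $1/P \in A_i \otimes \QQ$. Then $\Nm(P)$ is a unit of $\QQ[c]$, contrary to (2).

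Next we estimate the second expression in \eqref{eqn auxiliary} at a point $(c, y(c))$ of type $(m,i)$. By \eqref{eqn P lower} and $M \geq 4$, its first term has absolute value at most
\[
    TM^{-D/2}\exp(C_3MLT) \leq T\exp\big(T^2(C_3/K - \log 2)\big).
\]
Note that $nMD \leq M^2T^2 \leq 4K^2e^{6L}$ and $\delta \leq e^{-KL/12}$. By \eqref{eqn e bound}, the second term has absolute value at most
\[
    48(nMD)^2\delta \leq 768K^4e^{(12 - K/12)L}.
\]
Since $T \geq K$ and $L \geq 1$, we may fix $K$ so that both bounds are less than $1/2$. Thus $|u(c,y(c))| < 1$ for every $c$ of type $(m,i)$.

Now suppose that $P(c,y(c))$ is a unit. The first expression in \eqref{eqn auxiliary} shows that $u(c,y(c))$ is an algebraic integer. Its conjugates are values of $u$ at points of the same type, so they all have absolute value less than $1$. Therefore $u(c,y(c)) = 0$, and $c$ is a root of $\Nm(P^Tu)$. The first expression in \eqref{eqn auxiliary} also shows that $P^Tu$ is an element of $A_i$ of weight at most $5ndD$. By Lemma \ref{lem weight}, its norm is a nonzero polynomial of degree at most $5nMD \ll nM^3L^2$.
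\end{proof}

We apply Proposition \ref{prop large} to two choices of $P$.

\begin{prop}
\label{prop count}
Let $m, n \geq 2$ and let $\ell$ be a proper divisor of $n$.
\begin{enumerate}
    \item There are at most $\mathcal{E}(d,m,n)$ roots $c$ of $G^\zeta_{m,n}$ for which $G^\zeta_{m,\ell}(c)$ is a unit.
    \item If $k \mid n/\ell$, then there are at most $\mathcal{E}(d,m,n)$ parameters $c$ of type $(m,\ell)$ for which $\Phi_k(\lambda(c))$ is a unit.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $f^n(z) - z = \Phi_{f,n}\Phi_{f,\ell}H$ with $H \in \ZZ[c,z]$, and take
\[
    i := n, \qquad P := \Phi_{f,\ell}, \qquad Q := H\,\partial\Phi_{f,n}/\partial z.
\]
Differentiating the factorization gives $PQ = (f^n)'(z) - 1$ in $A_n$. A monic factor of $f^n(z) - z$ of degree $s$ in $z$ has roots of size about $|c|^{1/d}$, so its coefficient of $z^{s-j}$ has degree at most $j/d$ in $c$. Such a factor and its $z$-derivative therefore have weight at most $s$. Hence $P$ and $Q$ have weight at most $d^n$.

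The norm of $P$ is nonconstant by Lemma \ref{lem nonconstant}. The value $Q(c,y(c))$ is a product of at most $d^n$ differences of periodic points, each of absolute value at most $4$. The claim now follows from Proposition \ref{prop large} and \eqref{eqn G Phi}.

(2) Let $\Lambda_\ell := (f^\ell)'(z)$ and take
\[
    i := \ell, \qquad P := \Phi_k(\Lambda_\ell), \qquad Q := \prod_{j \mid n/\ell,\ j \neq k}\Phi_j(\Lambda_\ell).
\]
Then $PQ = \Lambda_\ell^{n/\ell} - 1 = (f^n)'(z) - 1$ in $A_\ell$, and both factors have weight at most $n(d-1) \leq d^n$. The norm of $P$ is nonconstant by Lemma \ref{lem nonconstant}. By \eqref{eqn multiplier},
\[
    |Q(c,y(c))| \leq (2|\lambda(c)|)^{n/\ell} \leq (4d)^n \leq d^{3n} \leq 4^{d^n}.
\]
So Proposition \ref{prop large} applies.
\end{proof}

\subsection{Proofs of the main theorems}
We first record three numerical comparisons. Each holds once the stated maximum exceeds an effective absolute constant.

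Suppose that $m \geq 4n \geq 8$. Then $\mathcal{E}(d,m,n) \ll m^3d^{3m/4}\log^2 d$, while $d^{m-1} \geq d^{7m/8}$. Hence
\begin{equation}
\label{eqn compare 1}
    \mathcal{E}(d,m,n) < d^{m-1} - 1 \qquad \text{if $m \geq 4n \geq 8$ and $\max(d,m)$ is large.}
\end{equation}
Next, if $m \geq d^{4n}$, then $\mathcal{E}(d,m,n) \ll m^{3/4}\log^3 m$. By Lemma \ref{lem degree}(2), every $c$ of type $(m,n)$ satisfies
\begin{equation}
\label{eqn compare 2}
    \mathcal{E}(d,m,n) < [\QQ(c):\QQ] \qquad \text{if $m \geq d^{4n}$ and $m$ is large.}
\end{equation}
Finally, suppose that $m < 8k\ell$. The lower bound in Proposition \ref{prop small} is then at least
\[
    \varphi(k)\,\ell\log d - C_1\sigma_0(k)\log(2 + 8k).
\]
Since $\varphi(k)/(\sigma_0(k)\log(2 + 8k))$ tends to infinity with $k$, this is positive unless $k$, $\ell$, and $d$ are all bounded, in which case $m$ is bounded too. Thus for every $c$ of type $(m,\ell)$,
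\begin{equation}
\label{eqn compare 3}
    \Phi_k(\lambda(c)) \text{ is not a unit} \qquad \text{if $m < 8k\ell$ and $\max(d,m,\ell,k)$ is large.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm intro resultant}]
If $\ell = n$, then the resultant is zero. If $\ell < n$ and $\ell \nmid n$, then \eqref{eqn G Phi} and Lemma \ref{lem necklace}, with the roles of $\ell$ and $n$ exchanged, show that $G^\zeta_{m,\ell}(c)$ is a unit for each root $c$ of $G^\zeta_{m,n}$. So the resultant is a unit.

Now let $n = k\ell$ with $k \geq 2$. Both polynomials are monic with coefficients in $\ZZ[\zeta]$. It is therefore enough to find a root of one at which the other takes a non-unit value. Observe that for every $j \geq 1$,
\[
    \deg G^\zeta_{m,j} \geq (d^{m-1} - 1)\sum_{e \mid j}\mu(j/e)d^{e-1} \geq d^{m-1} - 1.
\]
If $m \geq 4n$, then \eqref{eqn compare 1} shows that $G^\zeta_{m,n}$ has more than $\mathcal{E}(d,m,n)$ distinct roots. By Proposition \ref{prop count}(1), the value of $G^\zeta_{m,\ell}$ at one of them is not a unit. If $m < 4n$, then let $c$ be any root of $G^\zeta_{m,\ell}$. By \eqref{eqn G Phi} and Lemma \ref{lem necklace} we have $G^\zeta_{m,n}(c) \sim \Phi_k(\lambda(c))$, which is not a unit by \eqref{eqn compare 3}.
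\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro main}]
The cases $\ell = n$ and $\ell \nmid n$ were covered at the start of the previous proof. Suppose that $\ell$ is a proper divisor of $n$ and that $G^\zeta_{m,\ell}(c)$ is a unit for some root $c$ of $G^\zeta_{m,n}$. By \eqref{eqn G Phi}, the number $\Phi_{f,\ell}(y(c))$ is a unit, and so the same is true at every conjugate of $c$ over $\QQ$. The proof of Proposition \ref{prop count}(1) bounds the number of all parameters of type $(m,n)$ with this property. Hence
\[
    [\QQ(c):\QQ] \leq \mathcal{E}(d,m,n).
\]
In case (1) this contradicts Lemma \ref{lem degree}(1) and \eqref{eqn compare 1}. In case (2) it contradicts \eqref{eqn compare 2}.

In case (3), all the roots of $G^\zeta_{m,n}$ are conjugate over $\QQ(\zeta)$. So $G^\zeta_{m,\ell}$ takes a unit value at each of them, which contradicts Theorem \ref{thm intro resultant}.
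\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro multiplier}]
Let $n := \max(k,2)\,\ell$. If $m < 4n$, then $m < 8k\ell$ and the result is \eqref{eqn compare 3}. If $m \geq 4n$ and $\Phi_k(\lambda(c))$ is a unit, then the same holds at every conjugate of $c$. Proposition \ref{prop count}(2) gives $[\QQ(c):\QQ] \leq \mathcal{E}(d,m,n)$, which contradicts Lemma \ref{lem degree}(1) and \eqref{eqn compare 1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baker}
M. Baker, A lower bound for average values of dynamical Green's functions, \emph{Math. Res. Lett.}, \textbf{13} (2006), 245--257.

\bibitem{benedetto}
R. L. Benedetto, Preperiodic points of polynomials over global fields, \emph{J. reine angew. Math.}, \textbf{608} (2007), 123--153.

\bibitem{BG1}
R. L. Benedetto, V. Goksel, Misiurewicz polynomials and dynamical units, Part I, \emph{Int. J. Number Theory}, \textbf{19} (2023).

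\bibitem{BG2}
R. L. Benedetto, V. Goksel, Misiurewicz polynomials and dynamical units, Part II, \emph{Res. Number Theory}, \textbf{10} (2024).

\bibitem{BG3}
R. L. Benedetto, V. Goksel, The non-unit conjecture for Misiurewicz parameters, preprint, 2025.

\bibitem{BI}
R. L. Benedetto, S. Ih, A finiteness property of postcritically finite unicritical polynomials, \emph{Math. Res. Lett.}, \textbf{30} (2023).

\bibitem{BHK}
Yu. Bilu, P. Habegger, L. K\"uhne, No singular modulus is a unit, \emph{Int. Math. Res. Not.} (2020), 10005--10041.

\bibitem{bousch}
T. Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, 1992.

\bibitem{BEK}
X. Buff, A. L. Epstein, S. Koch, Rational maps with a preperiodic critical point, arXiv:1806.11221, 2018.

\bibitem{DFH}
J. R. Doyle, P. Fili, T. Hyde, Dynatomic polynomials, necklace operators, and universal relations for dynamical units, arXiv:2108.09333, 2021.

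\bibitem{fekete}
M. Fekete, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, \emph{Math. Z.}, \textbf{17} (1923), 228--249.

\bibitem{goksel}
V. Goksel, On the orbit of a post-critically finite polynomial of the form $x^d + c$, \emph{Funct. Approx. Comment. Math.}, \textbf{62} (2020), 95--104.

\bibitem{habegger}
P. Habegger, Singular moduli that are algebraic units, \emph{Algebra Number Theory}, \textbf{9} (2015), 1515--1524.

\bibitem{HT}
B. Hutz, A. Towsley, Misiurewicz points for polynomial maps and transversality, \emph{New York J. Math.}, \textbf{21} (2015), 297--319.

\bibitem{LS}
E. Lau, D. Schleicher, Internal addresses in the Mandelbrot set and irreducibility of polynomials, Stony Brook IMS preprint 1994/19.

\bibitem{li}
Y. Li, Singular units and isogenies between CM elliptic curves, \emph{Compos. Math.}, \textbf{157} (2021), 1022--1035.

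\bibitem{milnor}
J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math. Stud., \textbf{160}, Princeton University Press, 2006.

\bibitem{milnor arithmetic}
J. Milnor, Arithmetic of unicritical polynomial maps, in \emph{Frontiers in complex dynamics}, Princeton University Press, 2014.

\bibitem{morton}
P. Morton, On certain algebraic curves related to polynomial maps, \emph{Compos. Math.}, \textbf{103} (1996), 319--350.

\bibitem{MS}
P. Morton, J. H. Silverman, Periodic points, multiplicities, and dynamical units, \emph{J. reine angew. Math.}, \textbf{461} (1995), 81--122.

\bibitem{MV}
P. Morton, F. Vivaldi, Bifurcations and discriminants for polynomial maps, \emph{Nonlinearity}, \textbf{8} (1995), 571--584.

\bibitem{nark}
W. Narkiewicz, Polynomial cycles in algebraic number fields, \emph{Colloq. Math.}, \textbf{58} (1989), 151--155.

\bibitem{PR}
R. Padhy, S. S. Rout, Quantitative bounds on integrality for post-critically finite maps, arXiv:2603.16521, 2026.

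\end{thebibliography}
\end{document}
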